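\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}

\title[Isometric immersions of convex hypersurfaces]
{Extensions of isometric immersions of convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every $C^2$ isometric immersion into $\R^{2n-1}$ of a closed convex hypersurface $M^n\subset\R^{n+1}$ is distance non-increasing for the Euclidean distance of $\R^{n+1}$. If $M$ has positive curvature, the immersion extends uniquely to a $C^1$ isometric immersion of the convex body bounded by $M$. In particular, every point of an isometric immersion of the round sphere $S^n$ into $\R^{2n-1}$ is a weak umbilic, although this is false locally. The same holds in the other space forms. We place the immersion in a $\lambda$-family that degenerates to a totally null submanifold as $\lambda\to1$, and apply a maximum principle to the potentials of its translates.
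\end{abstract}

\maketitle

\section{Introduction}

A closed convex surface is rigid in $\R^3$, by the theorems of Liebmann and Cohn-Vossen. In higher codimension a convex hypersurface can be bent, because the body that it bounds can be bent. It is natural to ask for which codimensions this is the only source of flexibility. We begin with some definitions.

Let $K\subset\R^{n+1}$, $n\ge2$, be a compact convex body with smooth boundary $M$, and let $b\ge0$ be the second fundamental form of $M$. We call $M$ an \emph{ovaloid} if $b$ is positive definite. Let $f:M\to\R^m$ be an isometric immersion with second fundamental form $\alpha$. A point is a \emph{weak umbilic} of $f$ if there is a unit normal vector $\delta$ at that point with $\la\alpha,\delta\ra=b$. For the unit sphere this says that some shape operator is the identity. If $f$ is the restriction of a smooth isometric immersion of $K$, then every point is a weak umbilic.

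O'Neill \cite{ON} and Moore \cite{Mo1} studied weak umbilics for the round sphere. Moore showed by linear algebra that all points are weak umbilics when $m\le2n-2$. In the critical dimension $m=2n-1$ he found a second class of local immersions, which have flat normal bundle and no weak umbilics. These are plentiful, and Dajczer and Tojeiro constructed Ribaucour transformations for them \cite{DT2}. Moore also proved that a closed manifold of constant positive curvature in $\R^{2n-1}$ is simply connected. This left the question whether an immersion of the whole sphere can contain a piece of the second class. The related problem of extending an immersion to the enclosed body appears in Gromov's book \cite{Gr}. For the sphere in codimension two it was studied by Henke \cite{He}, Whitt \cite{Wh} and Moore \cite{Mo2}. Local and singular extension theorems in low codimension are given in \cite{DT1,FG}; see also \cite{DT3}. To our knowledge both questions have remained open for $m=2n-1$ and general $n$.

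We answer both, for all ovaloids and all $n$. Let $f$ be of class $C^2$ and let $m\le2n-1$. We prove the following.

\smallskip
(1) For every closed convex hypersurface, $|f(p)-f(q)|\le|p-q|$ for all $p,q\in M$, and $f$ has exactly one $1$-Lipschitz extension $F$ to $K$ (Theorems \ref{chord} and \ref{short}).

\smallskip
(2) If $M$ is an ovaloid, every point is a weak umbilic (Theorem \ref{umb}).

\smallskip
(3) If $M$ is an ovaloid, $F$ is a $C^1$ isometric immersion of $K$ (Theorem \ref{ext}). Consequently $f$ can be bent to the standard embedding through $C^1$ isometric immersions.

\smallskip
(4) The inequality in (1) and statement (2) also hold for ovaloids in spherical and hyperbolic space (Theorem \ref{forms}).

\smallskip
For $n=2$, statement (3) is Cohn-Vossen's theorem. We do not claim that $F$ is smoother than $C^1$, or that it is isometric when $b$ is degenerate. We do not know whether $2n-1$ is the largest admissible value of $m$. The corresponding problem for negative curvature, discussed in \cite{Br,DOV}, is not addressed here.

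The method has a formal resemblance to the work of Terng and Wang \cite{TW}. They place a flat Lagrangian immersion in a $\lambda$-family with a common induced metric, read geometric information from the member at which the family degenerates, and let the translation subgroup act on the family. Our immersions need not have flat normal bundle, so there is no Lax pair and no loop group factorization. These three steps nevertheless have loose analogues here. Our family has induced metrics $(1-\lambda^2)g$, its degenerate member detects weak umbilics, and suitable translations reduce the global problem to linear algebra at one point. That linear algebra is due to Otsuki \cite{Ot} and Moore \cite{Mo1}. Comparing squared distance functions on two isometric submanifolds is a classical device in rigidity theory; see Aleksandrov and Sen'kin \cite{AS}. The proof of Theorem \ref{forms} is also close in spirit to the two-point maximum principle of Andrews \cite{An}.

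Section 2 contains the linear algebra, the associated family and the maximum principle. In Section 3 we translate along a normal line of $M$ and obtain (1). Statements (2) and (3) are proved in Section 4. The last section treats the other space forms and gives examples.

\section{Geometry of isometric immersions of convex hypersurfaces}

Until Section 5, $K$, $M$ and $b$ are as above, and $f:M\to\R^m$ is a $C^2$ isometric immersion with $m\le2n-1$. Let $\iota:M\to\R^{n+1}$ be the inclusion, $g$ the induced metric and $N$ the outer unit normal. Thus
\[
\nabla d\iota=-b\,N,\qquad \nabla df=\alpha .
\]
At a point $p$, let $W$ be the direct sum of the normal space of $f$ and $\R$, with the Lorentzian product $\la(\xi,s),(\xi',s')\ra=\la\xi,\xi'\ra-ss'$. Then $\dim W\le n$. Set $\beta=(\alpha,b)$. Subtracting the Gauss equations of $f$ and $\iota$, we find that
\begin{equation}\label{flat}
\la\beta(X,Y),\beta(U,V)\ra\ \text{ is symmetric in } X,Y,U,V.
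\end{equation}
The Gauss equation is valid for $C^2$ immersions. Indeed, if smooth maps converge locally to $f$ in $C^2$, their metrics converge in $C^1$, and their curvature tensors converge as distributions.

The next two lemmas are known \cite{Ot,Mo1}. We include their short proofs in the form that we need.

\begin{lem}\label{otsuki}
At each point there is a nonzero $Z\in T_pM\otimes\C$ such that $|\alpha(Z,\bar Z)|\le b(Z,\bar Z)$.
\end{lem}

\begin{proof}
The system $\alpha(Z,Z)=0$ consists of at most $n-1$ homogeneous equations in $n$ complex unknowns, so it has a solution $Z\ne0$. By \eqref{flat},
\[
|\alpha(Z,\bar Z)|^2-b(Z,\bar Z)^2=|\alpha(Z,Z)|^2-|b(Z,Z)|^2\le0 .
\]
Since $b(Z,\bar Z)\ge0$, the lemma follows.
\end{proof}

\begin{lem}\label{moore}
Suppose $b$ is positive definite at $p$. Then one of the following holds:
\begin{enumerate}
\item there are a unit normal $\delta$ and a nonzero $Z\in T_pM$ such that $\la\alpha,\delta\ra=b$ and $\alpha(Z,Z)=b(Z,Z)\,\delta$;
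\item there is $Z\in T_pM$ with $|\alpha(Z,Z)|<b(Z,Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $X$ so that $\beta_X=\beta(X,\cdot)$ has maximal rank, and let $R$ be the image of $\beta_X$.

Suppose first that $\beta_X(Z)=0$ for some $Z\ne0$. For every $U$ we have $\beta(U,Z)\in R$, since otherwise $\beta_{X+sU}$ would have larger rank for small $s\neq0$. By \eqref{flat}, $\beta(U,Z)$ is also orthogonal to $R$. So these vectors lie in the totally null space $R\cap R^\perp$. In particular $\beta(Z,Z)=b(Z,Z)(\delta,1)$ with $|\delta|=1$, and
\[
\la\beta(Z,Z),\beta(U,V)\ra=\la\beta(Z,U),\beta(Z,V)\ra=0
\]
for all $U,V$. This is case (1).

Otherwise $\beta_X$ is bijective. Define a commutative product on $T_pM$, with unit $X$, by $UV=\beta_X^{-1}\beta(U,V)$, and put $[U,V]=\la\beta_XU,\beta_XV\ra$. By \eqref{flat}, $[UV,U'V']$ is symmetric in its four arguments. Hence
\[
[(UV)U',V']=[(UV)U',V'X]=[UV,U'V']
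\]
is symmetric too, and the product is associative. The last component of $\beta$ gives $b(U,V)=b(X,UV)$. So the multiplication operators commute and are self-adjoint for $b$. Let $e_1,\dots,e_n$ be a common eigenbasis. For $i\ne j$ we have $e_ie_j\in\R e_i\cap\R e_j=\{0\}$, so $\beta(e_i,e_j)=0$. The vectors $\beta(e_i,e_i)$ therefore span $W$, and they are mutually orthogonal by \eqref{flat}. One of them must be timelike. This is case (2).
\end{proof}

\head{The associated family and its potentials}

Give $\R^m\oplus\R^{n+1}$ the quadratic form $|z|^2-|y|^2$. The \emph{associated family} of $f$ is
\[
f_\lambda=(f,\lambda\iota):M\to\R^m\oplus\R^{n+1},\qquad 0\le\lambda\le1 .
\]
The metric induced by $f_\lambda$ is $(1-\lambda^2)g$. So $f_\lambda$ is spacelike for $\lambda<1$, while $f_1$ is totally null. Translating $f_\lambda$ by $-(z,\lambda y)$ and evaluating the quadratic form gives the \emph{potential}
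\[
\phi^\lambda_{z,y}(x)=|f(x)-z|^2-\lambda^2|x-y|^2,\qquad x\in M .
\]
We write $\phi_{z,y}=\phi^1_{z,y}$. Put
\[
u=f(x)-z,\qquad h=\la x-y,N_x\ra,
\]
and let $u^\perp$ be the component of $u$ normal to $f$ at $x$. Then
\begin{align}
\tfrac12\,d\phi^\lambda_{z,y}(X)&=\la u,df(X)\ra-\lambda^2\la x-y,X\ra,\label{grad}\\
\tfrac12\,\nabla^2\phi^\lambda_{z,y}&=(1-\lambda^2)g+\la\alpha,u^\perp\ra+\lambda^2h\,b .\label{hess}
\end{align}
At a critical point of $\phi_{z,y}$, the tangential parts of $u$ and $x-y$ correspond under $df$. So at such a point
\begin{equation}\label{value}
\phi_{z,y}=|u^\perp|^2-h^2 .
\end{equation}

\begin{pro}\label{max}
If $\max_M\phi_{z,y}<0$, then the maximum is attained at some point $p$ with $\la p-y,N_p\ra<0$. In particular, $\max_M\phi_{z,y}\ge0$ for all $y\in K$ and $z\in\R^m$.
\end{pro}

\begin{proof}
For $\lambda<1$ let $p_\lambda$ be a maximum point of $\phi^\lambda_{z,y}$. Evaluate \eqref{hess} at $p_\lambda$ on $(Z,\bar Z)$, with $Z$ as in Lemma \ref{otsuki}. This gives
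\[
0\ge(1-\lambda^2)\,g(Z,\bar Z)+(\lambda^2h-|u^\perp|)\,b(Z,\bar Z).
\]
The first term is positive and $b\ge0$, so $\lambda^2h<|u^\perp|$ at $p_\lambda$. Let $\lambda\to1$ along a sequence for which $p_\lambda$ converges. The limit $p$ is a maximum point of $\phi_{z,y}$, and $h\le|u^\perp|$ at $p$. If the maximum is negative, \eqref{value} gives $|h|>|u^\perp|$, and hence $h<0$. For $y\in K$ this is impossible, by convexity.
\end{proof}

\section{Translations along normal lines and the chord inequality}

We first compare the intrinsic distance $d_M$ with the length of a chord. We then apply Proposition \ref{max} to translations along a normal line of $M$.

\begin{lem}\label{broken}
Let $p,q\in M$, and set
\[
k=\la p-q,N_p\ra,\qquad \ell=\la q-p,N_q\ra,\qquad \kappa=1+\la N_p,N_q\ra .
\]
If $\kappa>0$, then $d_M(p,q)^2\le|p-q|^2+2k\ell/\kappa$.
\end{lem}

\begin{proof}
By convexity $k,\ell\ge0$. If $k\ell=0$, the segment from $q$ to $p$ lies in $M$ and the claim is clear. Otherwise put
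\[
s=\frac{k}{k+\ell},\qquad \tau=\frac{k\ell}{\kappa(k+\ell)},\qquad r=(1-s)q+sp+\tau(N_p+N_q).
\]
Then $\la r-q,N_q\ra=0=\la r-p,N_p\ra$. So the broken line from $q$ to $r$ to $p$ lies in supporting hyperplanes of $K$. The nearest point projection onto $K$ is $1$-Lipschitz and maps this broken line into $M$. Using the Cauchy--Schwarz inequality and $|N_p+N_q|^2=2\kappa$, we obtain
\[
d_M(p,q)^2\le\frac{|r-q|^2}{s}+\frac{|p-r|^2}{1-s}
=|p-q|^2+\frac{2\kappa\tau^2}{s(1-s)}=|p-q|^2+\frac{2k\ell}{\kappa}.\qedhere
\]
\end{proof}

\begin{thm}\label{chord}
For all $p,q\in M$ we have $|f(p)-f(q)|\le|p-q|$.
\end{thm}

\begin{proof}
Fix $q$ and define
\[
D(x)=|f(x)-f(q)|^2-|x-q|^2,\qquad \ell(x)=\la q-x,N_q\ra\ge0 .
\]
Suppose that $D$ is positive somewhere. For $t\ge0$ let $y_t=q+tN_q$. Then
\[
\phi_{f(q),y_t}=D-2t\ell-t^2 .
\]
The function $\mu(t)=\max_M(D-2t\ell)$ is continuous and non-increasing, and $\mu(0)>0$. So $\mu(t_1)=t_1^2$ for some $t_1>0$. For $t$ slightly larger than $t_1$ we have $0<\mu(t)<t^2$. Fix such a $t$.

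The maximum of $\phi_{f(q),y_t}$ is negative. By Proposition \ref{max} it is attained at a point $p$ with $\la p-y_t,N_p\ra<0$. In the notation of Lemma \ref{broken}, this says
\[
0\le k<t\,\la N_p,N_q\ra .
\]
Hence $\kappa>1$ and $k/\kappa<t$. Since $|f(p)-f(q)|\le d_M(p,q)$, Lemma \ref{broken} gives $D(p)\le2t\ell(p)$. But $D(p)-2t\ell(p)=\mu(t)>0$, a contradiction.
\end{proof}

\head{The short extension}

Kirszbraun's theorem \cite{Ki} states that a $1$-Lipschitz map from a subset of one Euclidean space to another Euclidean space extends to a $1$-Lipschitz map on the whole space. So $f$ has a $1$-Lipschitz extension $F:K\to\R^m$.

A \emph{support} of a point $y\in K$ is a finite family of points $x_i\in M$ and weights $\mu_i>0$, with $\sum\mu_i=1$, such that
\begin{equation}\label{supp}
y=\sum\mu_ix_i,\qquad F(y)=\sum\mu_if(x_i),\qquad |f(x_i)-f(x_j)|=|x_i-x_j|
\end{equation}
for all $i,j$. These conditions imply $|f(x_i)-F(y)|=|x_i-y|$.

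\begin{thm}\label{short}
The $1$-Lipschitz extension $F$ is unique, and every $y\in K$ has a support with at most $m+1$ points.
\end{thm}

\begin{proof}
Let $z=F(y)$, so that $\phi_{z,y}\le0$. If also $\phi_{z',y}\le0$, then
\[
\phi_{(z+z')/2,\,y}\le-\tfrac14|z-z'|^2 .
\]
Proposition \ref{max} forces $z'=z$. This proves uniqueness.

By the same proposition, the compact set $C=\{x\in M:\phi_{z,y}(x)=0\}$ is not empty. Suppose $z$ is not in the convex hull of $f(C)$. Then there is a vector $e$ with $\la f(x)-z,e\ra>0$ on $C$. It follows that $\phi_{z+se,y}<0$ on $M$ for small $s>0$, again contradicting Proposition \ref{max}. By Carath\'eodory's theorem we can therefore write $z=\sum\mu_if(x_i)$, with positive weights and at most $m+1$ points $x_i\in C$.

Put $\bar x=\sum\mu_ix_i$. By Theorem \ref{chord},
\begin{align*}
\sum_i\mu_i|x_i-y|^2&=\sum_i\mu_i|f(x_i)-z|^2=\tfrac12\sum_{i,j}\mu_i\mu_j|f(x_i)-f(x_j)|^2\\
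&\le\tfrac12\sum_{i,j}\mu_i\mu_j|x_i-x_j|^2=\sum_i\mu_i|x_i-y|^2-|\bar x-y|^2 .
\end{align*}
Hence $\bar x=y$ and equality holds for every pair $i,j$.
\end{proof}

\section{Weak umbilics and the isometric extension}

In this section $M$ is an ovaloid. Thus each tangent hyperplane meets $K$ in a single point.

\begin{thm}\label{umb}
Every point $p\in M$ is a weak umbilic. More precisely, there is exactly one normal vector $\delta_p$ with $|\delta_p|\le1$ and $\la\alpha,\delta_p\ra\ge b$. It is a unit vector, it satisfies $\la\alpha,\delta_p\ra=b$, and it depends continuously on $p$.
\end{thm}

\begin{proof}
A unit speed $C^2$ curve $\gamma$ satisfies
\begin{equation}\label{taylor}
\begin{split}
|\gamma(s)-\gamma(0)|^2&=s^2-\tfrac12\int_0^s\!\!\int_0^s|\gamma'(a)-\gamma'(a')|^2\,da\,da'\\
&=s^2-\tfrac1{12}|\gamma''(0)|^2s^4+o(s^4).
\end{split}
\end{equation}
Apply this to the images of a geodesic of $M$ under $f$ and under $\iota$. Theorem \ref{chord} then gives $|\alpha(X,X)|\ge b(X,X)$ for every tangent vector $X$. So case (2) of Lemma \ref{moore} never occurs.

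Let $\delta$ and $Z$ be as in case (1). If $|\nu|\le1$ and $\la\alpha,\nu\ra\ge b$, evaluation on $(Z,Z)$ gives $\la\delta,\nu\ra\ge1$, so $\nu=\delta$. By this uniqueness the bounded map $p\mapsto\delta_p$ has closed graph, and it is therefore continuous.
\end{proof}

For $x\in M$ define a linear isometric map $L_x:\R^{n+1}\to\R^m$ by
\[
L_x|_{T_xM}=df_x,\qquad L_xN_x=-\delta_x .
\]
It depends continuously on $x$. We shall see that it is the boundary value of $dF$.

\begin{lem}\label{contact}
\begin{enumerate}
\item Suppose $y\in K$ and $\phi_{z,y}\le0$, with equality at a point $x\ne y$. Then $f(x)-z=L_x(x-y)$, and $\nabla^2\phi_{z,y}=0$ at $x$.
\item If $x_1,x_2\in M$ and $|f(x_1)-f(x_2)|=|x_1-x_2|$, then $L_{x_1}=L_{x_2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $h>0$ at $x$, and $|u^\perp|=h$ by \eqref{value}. By \eqref{hess}, the unit normal $\nu=-u^\perp/h$ satisfies $\la\alpha,\nu\ra\ge b$. So $\nu=\delta_x$ and the Hessian vanishes. Together with \eqref{grad}, this gives $u=L_x(x-y)$.

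(2) Assume $x_1\ne x_2$, and write $w=x_1-x_2$ and $L_i=L_{x_i}$. The function $|f(x)-f(x')|^2-|x-x'|^2$ on $M\times M$ has a maximum at $(x_1,x_2)$. Apply (1) in each variable. It shows that
\[
L_1w=f(x_1)-f(x_2)=L_2w,
\]
and that both diagonal blocks of the Hessian vanish. A semidefinite form with zero diagonal blocks is zero. Hence
\[
\la L_1a,L_2a'\ra=\la a,a'\ra
\]
for $a\in T_{x_1}M$ and $a'\in T_{x_2}M$. The same identity holds if $a=w$ or $a'=w$, because $L_1w=L_2w$. Since $w$ is transverse to both tangent spaces, it holds for all $a,a'\in\R^{n+1}$. Therefore $|L_1a-L_2a|^2=0$ for all $a$.
\end{proof}

\begin{thm}\label{ext}
The map $F:K\to\R^m$ is a $C^1$ isometric immersion, up to the boundary. It is the only such map extending $f$.
\end{thm}

\begin{proof}
Let $y$ be an interior point of $K$, and let $(x_i,\mu_i)$ be any support of $y$. By Lemma \ref{contact}, the maps $L_{x_i}$ are all equal to one map $L$, and
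\[
f(x_i)-F(y)=L(x_i-y),\qquad \nabla^2\phi_{F(y),y}(x_1)=0 .
\]
We claim that $F$ is differentiable at $y$, with $dF_y=L$.

Let $y'=y+v\in K$ and $\varepsilon=|v|$. Put
\[
e=F(y')-F(y)-Lv,\qquad a=L^te,\qquad \phi'=\phi_{F(y'),y'} .
\]
Then $|a|\le|e|\le2\varepsilon$, and $\phi'\le0$ on $M$. Since $f(x_i)-F(y')=L(x_i-y')-e$, we have
\begin{equation}\label{at}
\phi'(x_i)=|e|^2-2\la x_i-y',a\ra,\qquad d\phi'_{x_i}(X)=-2\la a,X\ra .
\end{equation}
Averaging the first identity gives
\[
0\ge\sum\mu_i\phi'(x_i)=|e|^2+2\la v,a\ra .
\]
Each $\phi'(x_i)$ is non-positive, so
\begin{equation}\label{two}
|e|^2\le2\varepsilon|a|,\qquad -4\varepsilon^2/\mu_1\le\phi'(x_1)\le0 .
\end{equation}
It is thus enough to prove $a=o(\varepsilon)$. From \eqref{at} and \eqref{two} we get $\la x_1-y,a\ra=O(\varepsilon^2)$. As $x_1-y$ is transverse to $T_{x_1}M$, only the tangential components of $a$ remain to be estimated.

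Fix a unit vector $X\in T_{x_1}M$ and a number $A>0$. By \eqref{hess}, the Hessians of $\phi'$ and $\phi_{F(y),y}$ differ by $O(\varepsilon)$, uniformly on $M$. The second of these is continuous and vanishes at $x_1$. So $\nabla^2\phi'=o(1)$ within distance $A\varepsilon$ of $x_1$, and Taylor's formula gives
\[
0\ge\phi'\big(\exp_{x_1}(\pm A\varepsilon X)\big)\ge-4\varepsilon^2/\mu_1\mp2A\varepsilon\la a,X\ra+o(\varepsilon^2).
\]
Hence $\limsup_{\varepsilon\to0}|\la a,X\ra|/\varepsilon\le2/(A\mu_1)$. Since $A$ is arbitrary, $\la a,X\ra=o(\varepsilon)$. This proves the claim.

Next we show that $dF$ is continuous on $K$, where we set $dF_x=L_x$ for $x\in M$. Let interior points $y_j$ converge to $y\in K$. Repeating points if necessary, choose a support of each $y_j$ with exactly $m+1$ points. Along a subsequence the points and the weights converge. After zero weights are discarded, the limit is a support $(x_i,\mu_i)$ of $y$, because \eqref{supp} is a closed condition. Along this subsequence $dF_{y_j}\to L_{x_1}$. If $y$ is interior, then $L_{x_1}=dF_y$ by the claim. If $y\in M$, strict convexity gives $x_1=y$. The argument applies to every subsequence of $(y_j)$, so $dF_{y_j}\to dF_y$. On $M$ itself, $L_x$ is continuous by Theorem \ref{umb}.

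Thus $F$ is $C^1$ and its differential is isometric everywhere. Any $C^1$ isometric immersion of the convex set $K$ is $1$-Lipschitz, so uniqueness follows from Theorem \ref{short}.
\end{proof}

\begin{cor}
The immersion $f$ is joined to the restriction of a linear isometric embedding $\R^{n+1}\to\R^m$ by a $C^1$-continuous path of $C^1$ isometric immersions of $M$.
\end{cor}

\begin{proof}
Take the origin in the interior of $K$. For $0<s\le1$ the map $x\mapsto s^{-1}(F(sx)-F(0))$ is an isometric immersion of $M$. At $s=1$ it is a translate of $f$, and it converges in $C^1$ to $dF_0|_M$ as $s\to0$.
\end{proof}

We also recover Moore's theorem on the fundamental group. Suppose that $f:S^n\to\R^{2n-1}$ is invariant under $\gamma\in\mathrm{O}(n+1)$. By uniqueness $F\circ\gamma=F$. So $dF_0\,\gamma=dF_0$, and $\gamma$ is the identity.

\section{Other space forms and examples}

For $c=\pm1$ let $\Q^m_c$ be the unit sphere in $\R^{m+1}$ or the upper sheet of the hyperboloid in $\R^{m,1}$. In both cases its points satisfy $\la x,x\ra=c$. By an \emph{ovaloid} in $\Q_c^{n+1}$ we mean a closed connected hypersurface with a unit normal $N$ such that $b=\la dN,d\iota\ra$ is positive definite and
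\begin{equation}\label{conv}
\la p,N_q\ra<0\qquad\text{for all distinct } p,q\in M .
\end{equation}
Every round sphere of curvature greater than $\max\{c,0\}$ occurs in this way, as a geodesic sphere.

For an ovaloid we have $\la N_p,N_q\ra\le1$. This is clear when $c=1$. When $c=-1$, the opposite inequality would make $N_p-N_q$ timelike. Then $\la x,N_p-N_q\ra$ would have constant sign on $\Q^{n+1}_{-1}$, whereas by \eqref{conv} its signs at $p$ and $q$ are opposite.

\begin{thm}\label{forms}
Let $M^n\subset\Q_c^{n+1}$ be an ovaloid, and let $f:M\to\Q_c^m$ be a $C^2$ isometric immersion with $m\le2n-1$. Then the distance from $f(p)$ to $f(q)$ in $\Q_c^m$ is at most the distance from $p$ to $q$ in $\Q^{n+1}_c$, and every point is a weak umbilic.
\end{thm}

\begin{proof}
Identity \eqref{flat} still holds, and hence so do Lemmas \ref{otsuki} and \ref{moore}. Fix $q$, put $z=f(q)$, and define
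\[
D(x)=\la x,q\ra-\la f(x),z\ra,\qquad \ell(x)=-\la x,N_q\ra .
\]
Here $2D$ is the difference of the squared chords, so we must show $D\le0$. Near $q$ we have $D=o(d_M(x,q)^2)$, while $\ell$ is bounded below by a positive multiple of $d_M(x,q)^2$. So if $D$ is positive somewhere, then $D/\ell$ attains a maximum $t>0$ at some point $p\ne q$.

Let $y=q+tN_q$. The function
\[
\psi=D-t\ell=\la\iota,y\ra-\la f,z\ra
\]
is non-positive and vanishes at $p$. Thus at $p$ the vectors $y$ and $z$ have equal components along the position vectors, and equal tangential components. Let $s=-\la y,N_p\ra$, and let $z^\perp$ be the component of $z$ in the normal space of $f$ in $\Q^m_c$. Then
\[
s^2-|z^\perp|^2=\la y,y\ra-\la z,z\ra=t^2 .
\]
On the other hand,
\[
s=-\la q,N_p\ra-t\la N_q,N_p\ra>-t .
\]
Therefore $s>|z^\perp|$. Since $\psi(p)=0$, the Hessian of $\psi$ at $p$ is $s\,b-\la\alpha,z^\perp\ra$, and it is non-positive. Evaluation on $(Z,\bar Z)$ contradicts Lemma \ref{otsuki}. Hence $D\le0$.

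Formula \eqref{taylor} is valid for any inner product. Along a unit speed geodesic of $M$ with tangent $X$, the two accelerations have squared lengths $|\alpha(X,X)|^2+c$ and $b(X,X)^2+c$. So $|\alpha(X,X)|\ge b(X,X)$, and Lemma \ref{moore} completes the proof.
\end{proof}

\head{Examples}

For $n\ge3$ there are many immersions to which our results apply. Let $\gamma_1,\dots,\gamma_{n-2}$ be arbitrary unit speed plane curves. The product
\[
x\mapsto\big(\gamma_1(x_1),\dots,\gamma_{n-2}(x_{n-2}),x_{n-1},x_n,x_{n+1}\big)
\]
is an isometric immersion of $\R^{n+1}$ into $\R^{2n-1}$, and it can be restricted to any ovaloid. The next two examples show that the hypotheses cannot simply be dropped.

\begin{eg}
Remove two orthogonal great circles from $S^3$. The remaining metric is $dt^2+\cos^2t\,d\theta^2+\sin^2t\,d\vartheta^2$, with $0<t<\pi/2$. For an integer $k\ge2$ and $A=1/k$, the map
\[
f=\big(\sqrt{1-A^2}\;t,\ A\cos t\;e^{ik\theta},\ A\sin t\;e^{ik\vartheta}\big)\in\R\times\C^2=\R^5
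\]
is an isometric immersion. The $t$-lines are geodesics whose images have curvature $A<1$. So $f$ has no weak umbilic, and it lengthens short chords along these lines. By Theorem \ref{umb}, no open piece of $f$ occurs in an isometric immersion of the whole of $S^3$ into $\R^5$.
\end{eg}

\begin{eg}
Choose a smooth function $\chi$ on $S^n$ with $|d\chi|<1$ and $\chi(p)-\chi(-p)>2$ for some $p$. This is possible because $\pi>2$. By Nash's theorem, the metric $g-d\chi^2$ is induced by a smooth embedding $f'$ into some Euclidean space. Then $(f',\chi)$ is an isometric embedding of $S^n$ of diameter greater than $2$. It has no $1$-Lipschitz extension to the ball, so a bound on the codimension is necessary.
\end{eg}

\begin{thebibliography}{DOV}

\bibitem[AS]{AS} A.~D. Aleksandrov and E.~P. Sen'kin, \emph{On the rigidity of convex surfaces} (Russian), Vestnik Leningrad. Univ. \textbf{10} (1955).

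\bibitem[An]{An} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem[Br]{Br} D. Brander, \emph{Results related to generalizations of Hilbert's non-immersibility theorem for the hyperbolic plane}, arXiv:0710.0507.

\bibitem[DOV]{DOV} M. Dajczer, C.-R. Onti and Th. Vlachos, \emph{Isometric immersions with flat normal bundle between space forms}, arXiv:2008.03929.

\bibitem[DT1]{DT1} M. Dajczer and R. Tojeiro, \emph{On compositions of isometric immersions}, J. Differential Geom. \textbf{36} (1992), 1--18.

\bibitem[DT2]{DT2} M. Dajczer and R. Tojeiro, \emph{An extension of the classical Ribaucour transformation}, Proc. London Math. Soc. \textbf{85} (2002), 211--232.

\bibitem[DT3]{DT3} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory: Beyond an Introduction}, Springer, 2019.

\bibitem[FG]{FG} L. Florit and F. Guimar\~aes, \emph{Singular genuine rigidity}, Comment. Math. Helv. \textbf{95} (2020), 279--299.

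\bibitem[Gr]{Gr} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[He]{He} W. Henke, \emph{\"Uber die isometrische Fortsetzbarkeit isometrischer Immersionen der Standard-$m$-Sph\"are $S^m(\subset\R^{m+1})$ in $\R^{m+2}$}, Math. Ann. \textbf{219} (1976), 261--276.

\bibitem[Ki]{Ki} M.~D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. \textbf{22} (1934), 77--108.

\bibitem[Mo1]{Mo1} J.~D. Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. \textbf{44} (1977), 449--484.

\bibitem[Mo2]{Mo2} J.~D. Moore, \emph{On extendability of isometric immersions of spheres}, Duke Math. J. \textbf{85} (1996), 685--699.

\bibitem[ON]{ON} B. O'Neill, \emph{Umbilics of constant curvature immersions}, Duke Math. J. \textbf{32} (1965), 149--159.

\bibitem[Ot]{Ot} T. Otsuki, \emph{On the existence of solutions of a system of quadratic equations and its geometrical application}, Proc. Japan Acad. \textbf{29} (1953), 99--100.

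\bibitem[TW]{TW} C.-L. Terng and E. Wang, \emph{Transformations of flat Lagrangian immersions and Egoroff nets}, arXiv:math/0611063.

\bibitem[Wh]{Wh} L. Whitt, \emph{Isometric homotopy and codimension-two isometric immersions of the $n$-sphere into Euclidean space}, J. Differential Geom. \textbf{14} (1979), 295--302.

\end{thebibliography}

\end{document}
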